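\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\del}{\setminus}
\newcommand{\con}{/}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\sloppy

\title{Three elements in a circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seymour determined when three elements of a binary matroid lie in a common circuit. Geelen, Gerards and Whittle have asked for a structure theorem and a polynomial-time algorithm over other fields. We give both for every field of characteristic two and, over any field, for matroids that do not have the dual of the non-Fano matroid as a minor. The main result needs no representation: if three independent elements of a vertically $4$-connected matroid without that minor lie in no common circuit, then the matroid is a frame matroid with the three elements in its frame.
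\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an independent set in a matroid $M$. Following~\cite{triples}, we call $X$ {\em coupled} if no circuit of $M$ contains three of its elements. A {\em frame} for $M$ is a basis $V$ of an extension of $M$ such that each element of $M$ lies in the closure of at most two elements of $V$. Every subset of $E(M)$ that is contained in a frame is coupled, and this paper is about the converse.

The {\em three-elements problem} is to decide whether three given elements lie in a common circuit; it is trivial unless they are independent. Chakravarti and Robertson~\cite{cr} solved it for cographic matroids, where it contains the two-disjoint-paths problem, and Seymour~\cite{seymour} solved it for binary matroids.

\begin{theorem}[Seymour]\label{binary}
If $X$ is a coupled triple in a vertically $4$-connected binary matroid $M$, then $M$ is the cycle matroid of a graph in which the edges of $X$ have a common end.
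\end{theorem}

Robertson had conjectured that any three elements of a $4$-connected non-graphic matroid lie in a circuit, but Coullard~\cite{coullard} gave a counterexample. Geelen, Gerards and Whittle~\cite{triples} recently went beyond the binary case, at the cost of a fourth element.

\begin{theorem}[Geelen, Gerards and Whittle]\label{ggw}
If $X$ is a coupled set with $|X|\ge 4$ in a vertically $5$-connected matroid represented over a field, then $X$ extends to a frame consisting of vectors over that field.
\end{theorem}

They also prove a version without the connectivity assumption, in which pieces are attached to triples of the frame; describing those pieces is again the three-elements problem. They ask for a structure theorem for coupled triples in represented matroids, and they expect a polynomial-time algorithm to exist.

Our main result applies to triples and to arbitrary matroids. Here $F_7^-$ is the non-Fano matroid.

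\begin{theorem}\label{main}
Let $X$ be a coupled set with $|X|\ge 3$ in a vertically $4$-connected matroid $M$. Then either $X$ extends to a frame for $M$, or $M$ has an $(F_7^-)^*$-minor containing three elements of $X$. If $M$ is represented over a field, then the same holds with a frame consisting of vectors over that field.
\end{theorem}

An example in~\cite[Section 2]{triples} shows that the second outcome is needed. It does not occur in characteristic two, and Theorem~\ref{binary} is the case of the two-element field. We also remove representability from Theorem~\ref{ggw}.

\begin{theorem}\label{four}
Every coupled set of size at least four in a vertically $5$-connected matroid extends to a frame.
\end{theorem}

For represented matroids we need no connectivity. Let $M$ be the matroid of a family $E$ of vectors, and let $V$ be an independent set of vectors. A {\em bridge} of $V$ is a component $B$ of the matroid that $E-V$ represents modulo the span $\spn V$. Its {\em attachments} form the smallest subset of $V$ that spans $\spn B\cap\spn V$. We call $B$ {\em triangular} if it has three attachments, and these have non-zero multiples $u,v,w$ such that
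\begin{itemize}
\item $\spn B\cap \spn V=\spn{u-v,\,v-w}$, and
\item the matroid of $B\cup\{u-v,\,v-w,\,u-w\}$ has no $U_{2,4}$-minor containing both $u-v$ and $v-w$.
\end{itemize}
By a theorem of Seymour~\cite{rounded}, the second condition says that the $3$-connected piece containing the triangle is binary.

\begin{theorem}\label{structure}
Let $X$ be an independent set in a represented matroid with no $(F_7^-)^*$-minor. Then $X$ is coupled if and only if it extends to an independent set of vectors each of whose bridges is triangular or has at most two attachments.
\end{theorem}

\begin{theorem}\label{algorithm}
Given a matrix whose matroid has no $(F_7^-)^*$-minor, and three of its columns, one can find a circuit containing them, or decide that there is none, with polynomially many field operations.
\end{theorem}

These two theorems answer both questions of~\cite{triples} for all matrices over fields of characteristic two. We do not answer them completely in other characteristics, where the case of an $(F_7^-)^*$-minor containing the three elements remains open. The matrix in Theorem~\ref{algorithm} cannot in general be replaced by a rank oracle, since the three-elements problem for arbitrary matroids needs exponentially many rank queries~\cite{triples}.

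The method comes from the work of Geelen, Gerards and Whittle on quasi-graphic matroids~\cite{quasi}. One cannot add points to an arbitrary matroid at will, so a frame cannot be built by intersecting subspaces. Their idea is to describe a vertex by the flat of edges that avoid it; a rank count and a loop-edge then force the frame structure. In Section~\ref{sec:frameworks} we extend this to a graph that covers only part of the matroid. We apply it to one circuit through two elements of $X$, regarded as a path. Three small minors obstruct the ordering of that path, and two of them force a separation. The proofs do not use Theorems~\ref{binary} and~\ref{ggw}.

Our terminology follows Oxley~\cite{oxley}. We write $\sqcap(Y,Z)=r(Y)+r(Z)-r(Y\cup Z)$ and $\lambda(Y)=\sqcap(Y,E-Y)$, where $E=E(M)$. A matroid is {\em vertically $k$-connected} if $\lambda(Y)\ge k-1$ whenever neither $Y$ nor $E-Y$ is spanning. We abbreviate $A\cup\{e\}$ to $A+e$.

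\section{Supports and lifts}

Fix an independent set $X$ of $M$, and call its elements {\em terminals}. For each circuit $D$ of $M\con X$ there is a unique set $s(D)\subseteq X$, the {\em support} of $D$, such that $D\cup s(D)$ is a circuit of $M$. Thus $t\in s(D)$ if and only if $D$ is independent in $M\con(X-t)$. A {\em bridge} is a component $B$ of $M\con X$, and its {\em attachments} are the terminals in the supports of its circuits. This agrees with the definition for vectors.

A {\em rooted minor} is a minor $M\con I\del F$, where $I$ and $F$ contain no terminals and $I\cup X$ is independent. If $X$ is coupled, then it is coupled in every rooted minor. The support of a circuit $D$ of $M\con(I\cup X)$ is that of the unique circuit of $M\con X$ in $D\cup I$.

\begin{lemma}\label{support}
The set $X$ is coupled if and only if $|s(D)|\le 2$ for each circuit $D$ of $M\con X$.
\end{lemma}

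\begin{proof}
Necessity is clear. Conversely, let $Z$ be a circuit of $M$ and let $I$ be a basis of $Z-X$ in $M\con X$. Then $Z-I$ is a circuit of $(M\con I)|((Z-I)\cup X)$, and $X$ is a frame for this matroid. So $|Z\cap X|\le 2$.
\end{proof}

The next two lemmas are standard and go back to Tutte~\cite{tutte}; the first also appears in~\cite{triples}.

\begin{lemma}\label{ear}
Suppose that $t\notin\cl(K)$ and that some circuit of $M$ contains $t$ and meets $K$. Then there is a set $I$ such that $I+t$ is independent in $M$ and is a circuit of $M\con K$.
\end{lemma}

\begin{proof}
Let $Z$ be such a circuit, and take $I\subseteq Z-K-t$ minimal with $t\in\cl(K\cup I)$.
\end{proof}

A matroid $L$ is a {\em lift} of $Q$ if $L=Q'\del t$ and $Q=Q'\con t$ for some $Q'$ and $t$. A circuit of $Q$ is {\em $L$-balanced} if it is dependent in $L$. If all circuits are $L$-balanced, then $L=Q$.

\begin{lemma}\label{lifts}
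Let $L\ne Q$ be a lift of a connected matroid $Q$.
\begin{itemize}
\item[(i)] For each $L$-balanced circuit $D$, there are distinct circuits $D_1,D_2$, not $L$-balanced, such that $D\cup D_1\cup D_2$ has nullity two. For every lift $L'$, if two of these three circuits are $L'$-balanced, then so is the third.
\item[(ii)] For each lift $L'\ne Q$, some circuit is neither $L$-balanced nor $L'$-balanced.
\end{itemize}
\end{lemma}

\begin{proof}
The matroid $Q'$ defining $L$ is connected, and $D$ does not span $t$ in it. By Lemma~\ref{ear}, $Q\con D$ has a circuit $I$ that is independent in both $Q$ and $L\con D$. So $Q|(D\cup I)$ is connected with nullity two. It therefore has two circuits other than $D$, and these are independent in $L$. If two of its circuits are $L'$-balanced, then $D\cup I$ has nullity two in $L'$, so $L'$ and $Q$ agree on it. This proves (i).

For (ii), take a circuit $D$ that is not $L'$-balanced. If it is $L$-balanced, then one of $D_1,D_2$ is as required.
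\end{proof}

\section{Frameworks}\label{sec:frameworks}

A graph $G$ with edge set $E(M)$ is a {\em weak framework} for $M$ if the rank of each component is at most its number of vertices and, for each vertex $v$, no edge joining $v$ to another vertex is spanned by $E(G-v)$. For $A\subseteq E(M)$, a component of the graph $(V(G),A)$ is {\em balanced} if its rank is one less than its number of vertices. We use two results, due to Seymour~\cite{graphic} and Zaslavsky~\cite{zaslavsky}, in the form given in~\cite[Sections 2 and 5]{quasi}.

\begin{theorem}\label{framework}
Let $G$ be a weak framework for $M$, with vertex set $V$.
\begin{itemize}
\item[(i)] If $G$ is connected and $r(M)<|V|$, then $M=M(G)$.
\item[(ii)] If every circuit of $M$ forms a connected subgraph, then $M$ has an extension by $V$ in which, for $A\subseteq E(M)$ and $W\subseteq V$, the rank of $A\cup W$ is $r_M(A)$ plus the number of balanced components of $(V,A)$ that meet $W$.
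\end{itemize}
\end{theorem}

The following lemma is our substitute for a representation.

\begin{lemma}\label{extend}
Let $G=(V,F)$ be a graph with $F\subseteq E(M)$ and with a loop-edge in each component. Suppose that $r(F)=|V|$ and that $F_v=E(G-v)$ is a hyperplane of $M|F$ for each $v\in V$. Suppose also that, for each circuit $D$ of $M\con F$, the set
\[\sigma(D)=\{v\in V: D\text{ is independent in }M\con F_v\}\]
has size at most two. Then $M$ has an extension by $V$ in which $V$ is coupled and $\cl(V)=\cl(F)$. With respect to $V$, the support of an edge of $G$ is its set of ends, and the support of a circuit $D$ of $M\con F$ is $\sigma(D)$.
\end{lemma}

\begin{proof}
Let $Q$ be $M\con F$ with the elements of $F$ put back as loops. For an independent set $I$ of $Q$, let $M_I$ be the restriction of $M\con I$ to $\cl_Q(I)-I$. It has $M|F$ as a spanning restriction. Say that $v$ is an end of $e\in E(M_I)$ if $F_v$ does not span $e$ in $M_I$. By hypothesis each element has at most two ends, so this defines a graph $G_I$ containing $G$. For $A\subseteq E(M_I)$, let $V(A)$ be the set of ends of its elements. In $M_I$,
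\begin{itemize}
\item[(a)] no element with an end outside $V(A)$ is spanned by $A$, and
\item[(b)] $r(A)\le |V(A)|$.
\end{itemize}
Indeed, (a) is immediate. For (b), add edges of $G$ to $A$, each bringing exactly one new vertex, until all vertices are covered; each step raises the rank. In particular, elements with no ends are loops of $M_I$, and we ignore them.

\begin{claim}
Each circuit $Z$ of $M_I$ is connected in $G_I$.
\end{claim}

\begin{proof}[Proof of claim.]
We adapt the argument of~\cite[Section 7]{quasi}. By (a), each vertex of $Z$ meets at least two of its edges. So, if $Z$ is disconnected, then by (b) its components are cycles of length at least two. Let $J$ consist of a loop-edge of $G$ and a path in $G$ from its vertex to $V(Z)$ that meets $V(Z)$ only once, say in the cycle $Z_1$. Take $f\in Z_1$. The edges of $J\cup(Z_1-f)$ can be added to $Z-Z_1$ so that each brings a new vertex. Hence $(Z\cup J)-f$ is independent, and $Z$ is the only circuit in $Z\cup J$. But $Z_1\cup J$ is dependent by (b).
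\end{proof}

So Theorem~\ref{framework}(ii) gives an extension $M_I^+$ of $M_I$ by $V$. For $A\subseteq E(M)$ and a basis $I$ of $Q|A$, let $\Gamma_I$ be the subgraph $(V,A-I)$ of $G_I$.

\begin{claim}
The vertex sets of the balanced components of $\Gamma_I$ do not depend on $I$.
\end{claim}

\begin{proof}[Proof of claim.]
It suffices to compare $I$ with a basis $I'=I-x+y$. Let $S=A-\cl_Q(I-x)$. Edges outside $S$ have the same ends in both graphs, and sets of them have the same ranks. For distinct $e,f\in S$, let $\delta(e,f)$ be the set of ends of $f$ in $G_{I-x+e}$. A vertex $v$ is outside $\delta(e,f)$ exactly when $e$ and $f$ are parallel in $M\con((I-x)\cup F_v)$. Hence
\[\delta(x,y)\mathbin{\triangle}\delta(x,e)\ \subseteq\ \delta(y,e)\ \subseteq\ \delta(x,y)\cup\delta(x,e).\]
If $\delta(x,y)=\emptyset$, then $x$ and $y$ are parallel in $M\con(I-x)$ and there is nothing to prove, so assume otherwise.

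Let $T$ be the vertex set of a balanced component of $\Gamma_I$. By (a) this component has no loop-edge, so each edge of $\Gamma_I$ has no end or two ends in $T$. As $|\delta(y,e)|\le 2$, the inclusions show that the ends of the edges in $S$, in both graphs, are either all inside $T$ or all outside $T$. Thus no edge of $\Gamma_{I'}$ leaves $T$, and one of the two sides is unchanged. Both graphs have rank $r_M(A)-r_Q(A)$, and rank is additive over components. So the edges of $\Gamma_{I'}$ inside $T$ have rank $|T|-1$, and $T$ contains a balanced component of $\Gamma_{I'}$. By symmetry that component contains a balanced component of $\Gamma_I$, so its vertex set is $T$.
\end{proof}

We may therefore define, for $W\subseteq V$,
\[ r^+(A\cup W)=|I|+r_{M_I^+}((A-I)\cup W).\]
Adding an element of $E(M)-\cl_Q(A)$ raises $r^+$ by one, since we may add it to $I$. Any other elements can be added without changing $I$, and so within the one matroid $M_I^+$. Hence adding an element raises $r^+$ by zero or one, and two elements that do not raise it separately do not raise it together. So $r^+$ is the rank function of a matroid. The assertions about closures and supports can be read from the matroids $M_I^+$, and $V$ is coupled by Lemma~\ref{support}.
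\end{proof}

\section{Tetrahedra and prisms}

In this section and the next, $X$ is coupled. Let $a,b,c$ be distinct terminals. A {\em star} consists of parallel elements $e_a,e_b,e_c$ of $M\con X$ with $s(e_t,e_u)=\{t,u\}$ for distinct $t,u\in\{a,b,c\}$.

A {\em tetrahedron} $R$ consists of a star and a fourth element $z$ of the same parallel class with $s(z,e_t)=\{a,b,c\}-t$ for each $t$. The dual of $M|(R\cup\{a,b,c\})$ then has rank three, and $R$ is a quadrangle in it with diagonal points $a,b,c$. So this dual is $F_7$ or $F_7^-$, and we call the tetrahedron {\em Fano} or {\em non-Fano} accordingly. A non-Fano tetrahedron is independent in $M$.

A {\em prism} $R$ consists of disjoint triangles $\{x_a,x_b,x_c\}$ and $\{y_a,y_b,y_c\}$ of $M$ such that $R$ has rank two in $M\con X$ and each $\{x_t,y_t\}$ is a circuit of $M\con X$ with support $\{a,b,c\}-t$. The dual of $M|(R\cup\{a,b,c\})$ then has rank four, and the five circuits of $M$ just described are the vertex stars of $K_5\del e$. By Theorem~\ref{framework}(i), that dual is $M(K_5\del e)$, with $R$ forming a $K_{2,3}$.

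We say that $M$ {\em contains} a tetrahedron or a prism if some rooted minor has one.

Let $z$ be parallel in $M\con X$ to the elements of a star. For each terminal $t$, the relation $t\notin s(e,f)$ is an equivalence on this parallel class. We say that $z$ {\em deviates} at $t\in X$ if $t\in s(z,e_u)$ for some, and hence every, $u\in\{a,b,c\}-t$.

\begin{lemma}\label{star}
If $z$ deviates at two terminals, then it forms a tetrahedron with the star.
\end{lemma}

\begin{proof}
Let $S$ be the set of terminals at which $z$ deviates, and let $t\in\{a,b,c\}$. Then $s(z,e_t)$ contains $S-t$, and it also contains $t$ if $t\notin S$. Supports have size at most two, so $S=\{a,b,c\}$ and $s(z,e_t)=S-t$.
\end{proof}

We now work in $P=M^*$. Every hyperplane of $P$ omits at most two terminals, and this survives the contraction of non-terminals. The matroid $M$ contains a tetrahedron or prism $R$ exactly when there is a set $F$ of non-terminals such that, in $P\con F$, the set $R$ is spanning, $R\cup\{a,b,c\}$ is one of the three duals above, and the other terminals are loops. We call $(F,R)$ an {\em obstruction}. Its {\em core} is the set of elements of $P\con F$ that are not in the closure of a single terminal. Its {\em order} is $r_{P\con F}(X)$, which is three for a non-Fano tetrahedron and two otherwise.

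{\em For the rest of this section, whenever an obstruction is a prism we assume that $M$ contains no tetrahedron.}

\begin{lemma}\label{core}
Let $k$ be in the core of an obstruction $(F,R)$. Then, in $P\con F$, either $k$ is in the closure of an element of $R$, or $R$ is a prism and $k\in\cl(x_t,y_t)$ for each $t\in\{a,b,c\}$.
\end{lemma}

\begin{proof}
First consider a rank-$3$ contraction of $P$ by non-terminals, with a basis $y_a,y_b,y_c$ of non-terminals and with triangles $\{y_a,y_b,c\}$, $\{y_a,y_c,b\}$, $\{y_b,y_c,a\}$. Let $k$ be a non-terminal that is not in the closure of any one of these six elements. If $k\in\cl(y_a,y_b)$, then the line $\cl(k,y_c)$ omits $a$, $b$ and $c$. So $k$ is on none of the three sides. The line $\cl(k,y_t)$ must then contain $t$, for each $t$. Thus $\{k,y_a,y_b,y_c\}$ is a tetrahedron, and $k$ is determined up to parallel elements. This proves the lemma for tetrahedra.

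Let $R$ be a prism, and suppose that $k$ is not in the closure of an element of $R$. Then $k\notin\cl(x_a,x_b,x_c)$, since otherwise contracting $y_a$ would give a tetrahedron. The first paragraph, applied after contracting $x_t$, now shows that $k\in\cl(x_t,y_{\pi(t)})$ for some $\pi(t)$. For $t\ne u$, the elements $x_t,x_u,y_{\pi(t)},y_{\pi(u)}$ are distinct and coplanar, so they form a $4$-cycle of $K_{2,3}$. Hence $\pi$ preserves each pair, and is the identity.
\end{proof}

The next lemma exchanges a contracted element with an element of the core.

\begin{lemma}\label{exchange}
Let $A$ be the core of an obstruction $(F+z,R_0)$. Suppose that $A$ spans $P_1=P\con F$ and that $z$ is not a loop of $P_1$. Then there are $r\in A$ and obstructions $(F+z,R)$ and $(F+r,R')$, of the same type as the given one, such that the core $A'$ of the latter contains $R-r+z$.

In the non-Fano case, moreover, $r\in R$, the terminals other than $a,b,c$ are loops of $P_1$, and $A\cup A'$ contains a circuit of $M$ through $r$.
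\end{lemma}

\begin{proof}
A {\em transversal} is obtained from $R_0$ by replacing elements with parallel elements of $P_1\con z$. A transversal with one element removed still spans $P_1\con z$. So, if no transversal spans $P_1$, then they all span the same hyperplane of $P_1$.

Suppose first that $R_0$ is a tetrahedron. By Lemma~\ref{core}, some transversal $R=\{r_1,\ldots,r_4\}$ is a basis of $P_1$. Each plane $\cl(r_i,r_j,z)$ contains one of $a,b,c$; call the pair $ij$ {\em tight} if that terminal is on the line $\cl(r_i,r_j)$. Each plane $\cl(r_i,r_j,r_k)$ contains one of $a,b,c$ and omits $z$, so each triple includes a tight pair. Complementary pairs have the same terminal and span skew lines, so they are not both tight. Hence the tight pairs form a triangle, say on $\{1,2,3\}$.

The plane $\cl(r_1,r_2,r_4)$ now omits $z$ and two of $a,b,c$. So the other terminals, which lie in $\cl(z)$, are loops. Put $r=r_4$ and $H=\cl(r_1,r_2,r_3)$. As $X\subseteq H$, the elements $r$ and $z$ are in series in $P_1|(R\cup X+z)$, and we take $R'=R-r+z$.

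The complement of $H$ in $P_1$ is a circuit of $M$ through $r$. Suppose that it has an element $h\notin A\cup A'$. Then $h\in\cl(z,t)\cap\cl(r,u)$ for some $t,u\in\{a,b,c\}$. Whether or not $t=u$, it follows that $r\in\cl(t,u)$ in $P_1\con z$. This is impossible in the non-Fano case.

Suppose next that $R_0$ is a prism and that a transversal $R$ spans $P_1$. The dual $M_1$ of $P_1|(R\cup X+z)$ is a rooted minor of $M$ in which $R$ is a prism and $z\in\cl(R\cup X)-\cl(X)$. It suffices to show that $z$ is parallel in $M_1$ to an element $r$ of $R$. By symmetry, $z$ is parallel to neither $x_a$ nor $x_b$ in $M_1\con X$. Call a terminal $t$ {\em $x$-bad} if $z\notin\cl(x_a,x_b,x_c)$ in $M_1\con(X-t)$, and define {\em $y$-bad} similarly.

In $M_1\con x_a$ we have the star $(e_a,e_b,e_c)=(x_b,y_c,y_b)$. The element $z$ deviates at $a$ exactly when $a$ is $y$-bad, and at $t\ne a$ exactly when $t$ is $x$-bad. By Lemma~\ref{star}, at most one of these events occurs. The same holds with $x$ and $y$ interchanged.

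For $t\in\{a,b,c\}$, the two triangles span distinct lines of $M_1\con(X-t)$ meeting in $x_t$. Hence each of $a$ and $b$ is $x$-bad or $y$-bad. So, up to symmetry, $a$ and $b$ are the only $y$-bad terminals and none is $x$-bad. Taking $t=c$ shows that $z$ is parallel to $x_c$ in $M_1\con X$. In each $M_1\con(X-t)$, the element $z$ now lies on the distinct lines $\cl(x_a,x_b,x_c)$ and $\cl(x_c,t)$, so it is parallel to $x_c$. Thus $s(z,x_c)=\emptyset$, as required.

Finally suppose that $R_0$ is a prism and that no transversal spans $P_1$. Put $R=R_0$. Some $k\in A$ lies outside $\cl_{P_1}(R)$, and it satisfies the second outcome of Lemma~\ref{core}. Let $M_1$ be the dual of $P_1|(R\cup X\cup\{k,z\})$. Then $k$ and $z$ are parallel in $M_1\con X$. In $P_1\con\{z,x_a,y_b\}$, the elements $y_c,x_c,k$ are parallel to $a,b,c$ respectively. So $(e_a,e_b,e_c)=(y_c,x_c,k)$ is a star of $M_1\con\{y_a,x_b\}$.

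If $s(k,z)$ contains a terminal $t\ne c$, then $z$ deviates at $t$. It then does not deviate at $c$, so $c\in s(k,z)$. By symmetry, if $s(k,z)$ is non-empty, then it contains $a$, $b$ and $c$. Hence $k$ and $z$ are parallel in $M_1$, and we take $r=k$ and $R'=R$.
\end{proof}

We now show that the separation around an obstruction extends to $M$. This is in the spirit of Seymour's treatment of $R_{12}$ in~\cite{regular}.

\begin{lemma}\label{separation}
If an obstruction has core $A$ and order $k$, then there is a set $Y$ with $A\subseteq Y\subseteq E-X$ and $\lambda_M(Y)\le k$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. We may assume that the contracted set of the obstruction is independent in $P$. If it is skew to $A$ in $P$, then $\lambda(A)=k$. Otherwise we can write it as $F+z$ with $z\in\cl_P(A\cup F)$, and Lemma~\ref{exchange} gives $r$, $R$ and $A'$. By induction there are sets $Y_1\supseteq A$ and $Y_2\supseteq A'$, containing no terminals, with $\lambda_{M\del z}(Y_1)\le k$ and $\lambda_{M\del r}(Y_2)\le k$.

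Put $Y=Y_1\cup Y_2$ and $Y_0=Y_1\cap Y_2$. Note that $r\in Y_1$, that $z\in Y_2$, and that $\{r,z\}$ is coindependent in $M$. Submodularity, applied to the complements of $Y_1+z$ and $Y_2+r$, gives
\[\lambda_M(Y)+\lambda_{M\del\{r,z\}}(Y_0)+\varepsilon\le 2k,\]
where $\varepsilon=r_M(Y_1)+r_M(Y_2)-r_M(Y)-r_M(Y_0)\ge 0$. Now $R-r\subseteq Y_0$, and $M\del\{r,z\}$ has a minor on $(R-r)\cup X$ in which $\lambda(R-r)=2$. So the middle term is at least two. We are done unless $k=3$, the middle term is two, and $\varepsilon=0$.

In that case $Y_1-Y_0$ and $Y_2-Y_0$ are skew in $M\con Y_0$. Since $A\cup A'$ contains a circuit through $r$, it follows that $r\in\cl_M(Y_0\cup(A-r))$. Let $K=E-X-F-z$. In $P\con(F+z)$ the set $\{r,a,b,c\}$ is a circuit and the other terminals are loops. So, in $M$, the terminal $a$ is spanned by $K$ but not by $K-r$. In particular it is spanned by $Y_0\cup(K-r)$.

Let $W=(K-r-Y_0)\cup\{a,b,c\}$. The minor above shows that $\sqcap(Y_0\cap K,W)\ge 2$, while $\sqcap(Y_0,W)\le 2$. Hence $M\con Y_0$ and $M\con(Y_0\cap K)$ have the same restriction to $W$. So $K-r$ spans $a$, a contradiction.
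\end{proof}

The last lemma of the section moves a tetrahedron to a chosen attachment.

\begin{lemma}\label{move}
Let $x$ be an attachment of a bridge $B$. If $M|(B\cup X)$ contains a non-Fano tetrahedron, then it contains one whose three terminals include $x$.
\end{lemma}

\begin{proof}
Assume that $E=B\cup X$, and let $(F,R)$ be such an obstruction, with $x\notin\{a,b,c\}$. Let $K$ be the set of non-terminals of $P\con F$ that are not loops. Apply Lemma~\ref{ear} to $K$ and $x$ in the connected matroid $M\con(X-x)$, and contract all but one element $z$ of the resulting set. This gives a rooted minor on $K\cup X+z$. In its dual $P_1$, the set $K$ is spanning and $x$ is parallel to $z$. Moreover $P_1\con z=(P\con F)|(K\cup X)$.

By Lemma~\ref{exchange}, the core does not span $P_1$, so it spans a plane $H$ omitting $x$. Take $f\in K-H$. We may assume that $f$ is parallel to $b$ in $P_1\con z$. Choose $r_1,r_2\in R$ collinear with $a$ in $P_1\con z$. The plane $\cl(f,r_1,r_2)$ omits $x$ and meets $H$ in $\cl(r_1,r_2)$. If $b\in H$, then this plane omits $b$, so it contains $a$ and $c$. That gives $a\in H$ and $c\notin H$, and by symmetry also the reverse. Hence $b\notin H$, and so $a,c\in H$.

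In $P_1\con f$ the restriction to $H$ is unchanged. Since $f\in\cl(z,b)-\cl(z)$, a line of $H$ spans $x$ in $P_1\con f$ exactly when it spans $b$ in $P_1\con z$. So $R\cup\{a,x,c\}$ is a non-Fano restriction of $P_1\con f$. Each of its six three-point lines omits two terminals, so all the other terminals are loops.
\end{proof}

\section{Routes}

A {\em route} is a circuit $C$ of $M$ that contains two terminals, say $a$ and $b$, and for which $C-X$ is a circuit of $M\con X$. If $a$ and $b$ are attachments of a bridge $B$, then $B\cup\{a,b\}$ is connected in $M\con(X-\{a,b\})$, so it contains a route.

Fix a route $C$, let $Q=M\con(X\cup C)$, and let $D$ be a circuit of $Q$. We say that $D$ {\em reaches} $c\in X-C$ if $D$ is independent in $M\con((X\cup C)-c)$. We say that $D$ {\em splits} two elements $e,f\in C$ if $D$ is independent in $M\con((X\cup C)-\{e,f\})$. Restricted to $E(Q)$, these two matroids are lifts of $Q$, which we denote by $L_c$ and $L_{ef}$. A component of $Q$ reaches a terminal, or splits a pair, if one of its circuits does.

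The matroid $M|(X\cup C\cup D)$ has nullity two. Its series classes inside $C$ are the {\em classes} of $D$, and two elements are split exactly when they lie in different classes. For each class $\beta$, the set $(C-\beta)\cup D$, together with the terminals reached by $D$, is a circuit of $M$. So, if $D$ reaches a terminal, then every class contains $a$ or $b$. Either there is just one class and $D$ reaches at most two terminals, or there are two classes and $D$ reaches exactly one. In the latter case we call the class containing $a$ the {\em cut} of $D$.

\begin{lemma}\label{nested}
If $M$ contains no tetrahedron and no prism, then the cuts of a route form a chain.
\end{lemma}

\begin{proof}
Take a counterexample with $|E|$ minimum, and let $D$ and $D'$ have incomparable cuts. By minimality $C=\{a,e,f,b\}$, the two cuts are $\{a,e\}$ and $\{a,f\}$, and $E(Q)=D\cup D'$. An element of $D\cap D'$ could be contracted, as could an element of one circuit not spanned in $Q$ by the other. So $D$ and $D'$ are disjoint spanning circuits of $Q$. Any circuit that splits $e,f$ and reaches a terminal could replace one of them, so they are the only such circuits. Let $D$ reach $c$.

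If $D=\{d\}$ and $D'=\{d'\}$, then $(e,f,d)$ is a star and $d'$ deviates at both $a$ and $b$, contrary to Lemma~\ref{star}. So $|D|=|D'|\ge 2$.

For $d\in D'$, the set $D+d$ is connected with nullity two in $Q$. At most one of its circuits is $L_{ef}$-balanced and at most one is $L_c$-balanced. So it has exactly two circuits other than $D$: an $L_{ef}$-balanced circuit $D_d+d$, and an $L_c$-balanced circuit $(D-D_d)+d$. Both $D$ and $D'$ are bases of $L_{ef}$, so the proper subsets $D_d$ cover $D$. Hence there are $d,d'\in D'$ with elements $g\in D_{d'}-D_d$ and $g'\in D_d-D_{d'}$.

After contracting $D-\{g,g'\}$, the elements $d,d'$ are parallel to $g',g$ respectively in $L_{ef}$, and to $g,g'$ in $L_c$. So the circuit of $Q$ in $(D-\{g,g'\})\cup\{d,d'\}$ is balanced in neither lift, and must be $D'$. Thus $D=\{g,g'\}$ and $D'=\{d,d'\}$, and $D'$ reaches $c$. The circuits $\{g,d\}$ and $\{g',d'\}$ split $e,f$, so they reach no terminal. The matroid $M\con X$ has rank two and parallel classes $\{e,f\}$, $\{g',d\}$, $\{g,d'\}$, and
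\[s(e,g,g')=s(f,d,d')=\{a,c\},\qquad s(f,g,g')=s(e,d,d')=\{b,c\}.\]

Let $S_e=s(e,g,d)$ and $S_f=s(f,g,d)$. Their union is $\{a,b\}$. By Lemma~\ref{star} for the star $(e,f,g')$ of $M\con g$, we cannot have both $a\in S_f$ and $b\in S_e$. By the same lemma for the star $(f,e,d')$ of $M\con d$, we cannot have both $a\in S_e$ and $b\in S_f$. So one of the two sets is empty. By symmetry we may assume that $\{e,g,d\}$ is a triangle of $M$. Contracting $g$ or $d$ now gives $s(g',d)=\{a,c\}$ and $s(g,d')=\{b,c\}$.

In the same way, one of $\{e,g',d'\}$ and $\{f,g',d'\}$ is a triangle of $M$. The first would give $s(g',d)=s(e,d,d')=\{b,c\}$. So it is the second, and the two triangles form a prism.
\end{proof}

Next we order a route as a path. The rerouting step is Tutte's method of enlarging bridges~\cite{tutte}.

\begin{lemma}\label{order}
Suppose that $M$ is vertically $4$-connected, that $3\le|X|<r(M)$, and that $M$ contains no tetrahedron and no prism. Then some route has an ordering $a=e_0,e_1,\ldots,e_{m+1}=b$, with $m\ge 2$, such that
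\begin{itemize}
\item[(i)] for each circuit of $Q$, the number of terminals reached plus the number of consecutive pairs split is at most two, and
\item[(ii)] each component of $Q$ that reaches no terminal splits at most two consecutive pairs.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|X|\ge 3$, the connectivity of $M$ implies that
\begin{equation}\label{conn}
\text{$\lambda(Y)\ge 3$ whenever $Y\cap X=\emptyset$ and $E-Y$ is not spanning.}
\end{equation}
Let $B$ be a bridge of positive rank in $M\con X$. By \eqref{conn} it has at least three attachments. Put $M_B=M|(B\cup X)$. Choose a route $C$ in $M_B$ for which the union $K$ of the components of $M_B\con C$ that meet $X$ is largest.

A component of $Q$ inside $B$ is {\em outer} if it reaches a terminal, and {\em inner} otherwise. Outer components lie in $K$. Inner components are separators of $M_B\con C$, so they avoid $K$. A circuit $D$ of $Q$ outside $B$ is a circuit of $M\con X$, and all of $C-s(D)$ lies in one of its classes.

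By Lemma~\ref{nested}, the cuts, together with $\{a\}$ and $C-b$, form a chain
\[\{a\}=J_0\subset J_1\subset\cdots\subset J_m=C-b.\]
Call the sets $J_i-J_{i-1}$ {\em blocks}. If a circuit $D$ in an outer component reaches no terminal, then Lemma~\ref{lifts}(i) gives two circuits that reach a terminal and between them split every pair split by $D$. In particular, outer components split no pair within a block.

\begin{claim}
For each circuit $D$ in an inner component, there is an index $i\in\{1,\ldots,m\}$ such that each of $J_{i-1}$ and $C-J_i$ lies in a class of $D$.
\end{claim}

\begin{proof}[Proof of claim.]
Let $\beta$ be a class of $D$ containing neither $a$ nor $b$. Then $C'=(C-\beta)\cup D$ is a route in $M_B$; let $K'$ be the corresponding union of components. The set $\beta$ is a circuit of $M_B\con C'$, and $M_B\con C'\con\beta=M_B\con C\con D$. So $K\subseteq K'$, and hence $K=K'$. Thus $\beta$ is a component of $(M_B\con C')|(K\cup\beta)$. Its elements are therefore in series in $M|(C\cup D\cup K)$, so $\beta$ lies in one block.

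Now let $e$ lie in an earlier block than $f$. We show that $e$ is in the class of $a$ or $f$ is in the class of $b$. If $D$ does not split $e,f$, this follows from the first paragraph. Otherwise take a circuit $D_1$ whose cut contains $e$ but not $f$; it is in a different component from $D$. Contract $C-\{a,b,e,f\}$, all but one element $d$ of $D$, and all but one element $d_1$ of $D_1$. Then $(e,f,d_1)$ is a star. The element $d$ deviates at $a$ if $D$ splits $a,e$, and at $b$ if $D$ splits $f,b$. By Lemma~\ref{star} it does not do both.

So we may take the first block not contained in the class of $a$, or the last block if there is none.
\end{proof}

\begin{claim}
Each block has one element.
\end{claim}

\begin{proof}[Proof of claim.]
Suppose that $\beta=J_i-J_{i-1}$ has at least two. Let $Y'$ be the union of the components of $Q$ that split a pair in $\beta$, and let $Y=Y'\cup\beta$. These components are inner. By Lemma~\ref{lifts}(ii) and the first claim, they split no pair in $J_{i-1}$ and no pair in $C-J_i$. So each of these two sets lies in a series class of $M|(C\cup Y')$, which has rank $|C|-1+r_Q(Y')$. Therefore
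\[r(Y)\le|\beta|+1+r_Q(Y').\]
On the other hand, $\beta$ lies in a series class of $M\del Y'$, so
\[r(E-Y)\le r(M)-r_Q(Y')-|\beta|+1<r(M).\]
Thus $\lambda(Y)\le 2$, contrary to \eqref{conn}.
\end{proof}

Order $C$ so that $J_i=\{e_0,\ldots,e_i\}$. Since $B$ has no loops in $M\con X$, we have $m\ge 2$. Statement (i) is now clear for circuits outside $B$ and for circuits that reach a terminal. It follows for the remaining circuits of outer components by the remark before the first claim.

A circuit in an inner component splits no consecutive pairs other than $e_{i-1},e_i$ and $e_i,e_{i+1}$, for one value of $i$. This completes (i). By Lemma~\ref{lifts}(ii), any two consecutive pairs split by an inner component share an element, which gives (ii).
\end{proof}

We can now prove the main theorem, in the slightly stronger form that $X$ extends to a frame unless $M$ contains a non-Fano tetrahedron.

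\begin{proof}[Proof of Theorem~\ref{main}.]
Suppose that $M$ contains no non-Fano tetrahedron. We use induction on $r(M)-|X|$. If $X$ is a basis, then it is a frame by Lemma~\ref{support}, so assume that it is not. The core of an obstruction has rank at least three in $M$, as does $X$. So, by Lemma~\ref{separation}, $M$ contains no Fano tetrahedron, and then no prism. Take a route $C$ as in Lemma~\ref{order}.

Let $G$ be the path $v_0v_1\cdots v_m$ with edges $e_1,\ldots,e_m$, together with a loop-edge $a$ at $v_0$, a loop-edge $b$ at $v_m$, and a loop-edge at a new vertex for each other terminal. The only circuit in $F=X\cup C$ is $C$, so $G$ satisfies the hypotheses of Lemma~\ref{extend}; the bound on $\sigma$ is Lemma~\ref{order}(i). Let $M^+$ be the resulting extension by $V=V(G)$.

If $M$ is represented, we instead scale so that $e_0+\cdots+e_{m+1}=0$, take $v_i=e_0+\cdots+e_i$, and take the other terminals as the remaining vertices. Then $\spn{F_v}=\spn{V-v}$ for each $v$, so the conclusions of Lemma~\ref{extend} hold for this extension.

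Identify each terminal with the vertex parallel to it. Then $V$ is coupled and properly contains $X$. As $M^+$ has the same rank as $M$, it is vertically $4$-connected. By induction it suffices to show that $M^+$, with terminals $V$, contains no non-Fano tetrahedron.

Suppose that it does. Then so does $M^+|(B'\cup V)$ for some component $B'$ of $Q$. This bridge has at least three attachments, so by Lemma~\ref{order}(ii) one of them is in $X-C$. By Lemma~\ref{move}, we may assume that the three terminals of the tetrahedron lie in $(X-C)\cup\{v_i,v_j\}$ for some $i<j$. Now contract $e_1,\ldots,e_i$ and $e_{j+1},\ldots,e_m$ as well. This leaves the tetrahedron unchanged, keeps $X$ independent, and makes $v_i$ and $v_j$ equal or parallel to $a$ and $b$. So $M$ contains a non-Fano tetrahedron, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}.]
The core of a non-Fano tetrahedron has rank at least four, as does $X$. So, by Lemma~\ref{separation}, there is no such tetrahedron, and the preceding proof applies.
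\end{proof}

\section{Represented matroids}

Let $M$ be the matroid of a family $E$ of vectors. A {\em point} is a one-dimensional subspace, which we identify with a vector spanning it. A point $p$ of a subspace $U$ is {\em attained} by $A\subseteq E$ if $\spn A\cap U=p$; a minimal such $A$ is a circuit modulo $U$. As in~\cite{triples}, the set of attained points is the {\em torso} of $E$ on $U$. It spans $\spn E\cap U$.

Call a point of $\spn X$ {\em sparse} if it is spanned by at most two terminals. By Lemma~\ref{support}, $X$ is coupled exactly when all points of the torso of $E$ on $\spn X$ are sparse.

\begin{lemma}\label{line}
Let $L$ be a two-dimensional subspace of $\spn X$ that has three sparse points and is not spanned by two terminals. Then its only sparse points are $u-v$, $v-w$ and $u-w$, where $u,v,w$ are multiples of three terminals.
\end{lemma}

\begin{proof}
Suppose that $k\ge 3$ coordinates are not identically zero on $L$. Each of them vanishes at exactly one point, and at least $k-2$ of them vanish at each sparse point. So $k=3$ and there are exactly three sparse points, each with a different zero coordinate.
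\end{proof}

A set $Y\subseteq E-X$, with complement $Z$, is {\em reducible} if $M\con Z$ is connected and has positive rank, and $L=\spn Y\cap\spn Z$ has dimension at most two. Let $T_0$ be the torso of $Y$ on $L$. A {\em substitute} for $Y$ is either $T_0$ or a subset of $T_0$ with at least four points. Part (ii) of the next lemma is essentially the decomposition lemma of~\cite{triples}.

\begin{lemma}\label{reduce}
Let $T$ be a substitute for a reducible set $Y$.
\begin{itemize}
\item[(i)] If $\dim L=2$, then $|T_0|\ge 3$.
\item[(ii)] $E$ and $Z\cup T_0$ have the same torso on each subspace of $\spn Z$.
\item[(iii)] $X$ is coupled in $E$ if and only if it is coupled in $Z\cup T$.
\item[(iv)] If $X$ is coupled and $Z\cup T$ contains a non-Fano tetrahedron, then so does $E$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $D\subseteq Y$ be a circuit modulo $L$ attaining a point $p$. Apply Lemma~\ref{lifts}(i) to $Y$ modulo $L$ and its lift $Y$ modulo $p$. The circuits $D,D_1,D_2$ attain three distinct points. Moreover, since their union has nullity two, any two of these points can be obtained as elements by contracting a subset of $Y$ that is independent modulo $L$.

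For (ii), the subspaces $\spn A\cap L$ with $A\subseteq Y$ are exactly the spans of subsets of $T_0$.

For (iii), by (ii) it suffices to consider $|T|\ge 4$, with $X$ coupled in $Z\cup T$, and a point $p$ of $\spn X$ attained by $A+q$, where $A\subseteq Z$ and $q\in T_0$. If $p$ is attained by $A$ or by $A\cup T$, then it is sparse. Otherwise $\spn A\cap\spn X=0$ and $W=\spn{A\cup T}\cap\spn X$ has dimension two. The sets $A+t$ with $t\in T$ then attain four distinct sparse points of $W$. By Lemma~\ref{line}, every point of $W$ is sparse.

For (iv), let $R$ be a non-Fano tetrahedron after the contraction of $I$. As $I\cup R$ is independent, it has at most two elements of $T$. If at most one of them is in $R$, then the subspaces $\spn{T\cap I}\subseteq\spn{T\cap(I\cup R)}$ are the intersections of $L$ with the spans of two nested independent subsets of $Y$ that differ by $|T\cap R|$ elements. We use these subsets instead.

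Suppose that $T\cap R=\{e_a,e_b\}$. If $|T|=3$, we use the last sentence of the proof of (i). If $|T|\ge 4$, then some third element $z$ of $T$ is outside $\spn{X\cup I}$, and $s(z,e_a)=s(z,e_b)=\{a,b\}$ after contracting $I$. So $z$ deviates at $a$ and $b$ but does not form a tetrahedron with the star, contrary to Lemma~\ref{star}.
\end{proof}

Adding the vectors $x-y$, for distinct $x,y\in X$, only adds loops to $M\con X$. It affects neither coupledness nor the presence of tetrahedra.

\begin{lemma}\label{find}
Suppose that $E$ contains $x-y$ for all distinct $x,y\in X$. If $k\in\{3,4\}$ and $M$ is not vertically $k$-connected, then there is a reducible set with $\dim L\le k-2$, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
Take a partition $(Y_0,Z_0)$ into non-spanning sets with $\lambda(Y_0)\le k-2$. It can be found by guessing an independent set of size $\lambda(Y_0)+1$ on each side and applying matroid intersection. The terminals and their differences represent a complete graph, whose matroid is not the union of two hyperplanes. So we may assume that $Z_0$ spans $X$. Any component of $M\con Z_0$ of positive rank is then reducible.
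\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}.]
In the definition of a triangular bridge, the second condition says exactly that the torso of $B$ has no points other than $u-v$, $v-w$ and $u-w$. So a set $V$ as in the theorem is coupled, and so are its subsets.

Conversely, let $X$ be coupled; we may assume that $|X|\ge 3$. Using only that there is no non-Fano tetrahedron, we show that $X$ extends to a coupled set $V\subseteq\spn E$ such that $\dim(\spn B\cap\spn V)\le 2$ for each bridge $B$. This suffices: if $B$ has more than two attachments, then the dimension is two, and $B$ is triangular by Lemmas~\ref{reduce}(i) and~\ref{line}.

We use induction on the rank. Add the differences of the terminals. If $M$ is vertically $4$-connected, take $V$ to be the frame given by the proof of Theorem~\ref{main}. Otherwise let $Y$ be reducible, and take $V$ for $Z\cup T_0$ by induction. By Lemma~\ref{reduce}(ii), $V$ is coupled in $E\cup V$.

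By Lemma~\ref{reduce}(i), either $L\subseteq\spn V$, or the points of $T_0$ outside $\spn V$ span $L$ and lie in one bridge $B$. Put $B=\emptyset$ in the first case. When we return from $Z\cup T_0$ to $E$, the set $(B-T_0)\cup Y$ is a union of bridges and the other bridges in $Z$ are unchanged. The span of this set meets $\spn V$ inside $(\spn B+L)\cap\spn V$, which has dimension at most two.
\end{proof}

For the algorithm we use two further results. First, any two elements of a $3$-connected non-binary matroid lie in a $U_{2,4}$-minor~\cite{rounded}. Second, one can test in polynomial time whether a matrix represents a binary matroid. In characteristic two this is a scaling test, by the unique representability of binary matroids~\cite{oxley}. In other characteristics it amounts to testing regularity, which can be done with a rank oracle~\cite{truemper}.

\begin{lemma}\label{compute}
A substitute with at most four points can be found in polynomial time.
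\end{lemma}

\begin{proof}
We may assume that $\dim L=2$. The fundamental circuits of $Y$ modulo $L$ give two points $p,q$ of $T_0$. A circuit of $Y\cup\{p,q\}$ through $p$ and $q$ gives a third, which we may take to be $p-q$.

For $Y'\subseteq Y$, we can test as follows whether the torso of $Y'$ on $L$ has a point other than these three. Apply Lemmas~\ref{find} and~\ref{reduce}(ii) repeatedly to $Y'\cup\{p,q,p-q\}$, with terminals $p,q$ and with $k=3$, and simplify. This gives a $3$-connected matroid with the same torso on $L$. That torso has a fourth point if and only if the matroid is not binary.

If $Y$ has no fourth point, we have found $T_0$. Otherwise we delete elements until $Y'$ is minimal with a fourth point, and that point is $\spn{Y'}\cap L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}.]
Let $X$ be the three columns; we may assume that $X$ is independent. It suffices to decide whether $X$ is coupled, since a circuit can then be found by deleting elements one at a time. Add the differences of the terminals, and replace reducible sets by substitutes until the matroid is vertically $4$-connected. Each step lowers the rank and adds at most four vectors. By Lemma~\ref{reduce} and the proof of Theorem~\ref{main}, $X$ is coupled if and only if it now extends to a frame $V$ of vectors.

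We build such a frame one vector at a time. If $X$ is a basis, we check that each element is sparse. Otherwise take a bridge of positive rank; by \eqref{conn} it has three attachments $a,b,c$. Find a circuit $D_0$ of the bridge with $a,b\in s(D_0)$, and reject if $|s(D_0)|>2$. Then $C=D_0\cup\{a,b\}$ is a route. The proof of Lemma~\ref{ear}, applied to $D_0$ and $c$ in $M\con(X-c)$, constructs a circuit $D$ of $Q$ that reaches $c$ and is independent in $M\con X$. So $D$ splits two elements of $D_0$. Reject if one of the circuits in $X\cup C\cup D$ has three terminals. Otherwise $D$ has a cut $J$, different from $\{a\}$ and $C-b$, and we add the point $p=\spn J\cap\spn{C-J}$ to $X$. Since $D_0$ is a circuit of $M\con X$, the set $X+p$ is independent.

It remains to show that, if $X$ lies in a frame $V$, then so does $X+p$. In the graph on $V$ defined by the frame, the terminals are loop-edges, and a circuit through two of them consists of those loop-edges and a path between them. So $D_0$ is a path from $a$ to $b$, and $(J-a)\cup D$ is a path from $a$ to $c$. Their union is a tree, because $C\cup D+c$ has nullity two. Their intersection $J-a$ is therefore an initial segment of $D_0$, and $p$ is its last vertex.
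\end{proof}

\end{document}
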